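\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{sect}[theorem]{}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ql}{\QQ_\ell}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\bo}{\bar{\oo}}
\newcommand{\bF}{\bar F}
\newcommand{\bk}{\bar k}
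\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\spe}{sp}

\title{The failure of the $\ell$-adic Bloch--Ogus theorem in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Gersten conjecture for $\ell$-adic cohomology is false for regular schemes of finite type over a number ring in which $\ell$ is invertible, even Nisnevich-locally.
It fails for every non-zero lisse sheaf of coefficients on the base and, for almost all Tate twists, in every intermediate codimension.
We also give a counterexample with coefficients $\ZZ_\ell(2)$ over every henselian discrete valuation ring of mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}

For a point $x$ of a smooth variety $X$ over a field, the theorem of Bloch and Ogus~\cite{BO}, in the general form due to Gabber and to Colliot-Th\'el\`ene, Hoobler and Kahn~\cite{CTHK}, gives the exactness of the Gersten complex
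\begin{multline}\label{eq:gersten}
0\to H^n(Y,K)\xrightarrow{e}\bigoplus_{y\in Y^{(0)}}H^n_y(Y,K)\to\bigoplus_{y\in Y^{(1)}}H^{n+1}_y(Y,K)\to\cdots\\
\cdots\to\bigoplus_{y\in Y^{(d)}}H^{n+d}_y(Y,K)\to 0 .
\end{multline}
Here $Y$ is the local or the henselian local scheme at $x$, of dimension $d$, and all terms are colimits over the corresponding neighbourhoods of $x$.
The coefficients $K$ come from the ground field, in which the prime $\ell$ is invertible.
They may be finite, such as $\mu_{\ell^\nu}^{\otimes j}$, or $\ell$-adic, such as $\ZZ_\ell(j)$ or $\Ql(j)$.
The proof is the same in both cases.

\medskip

In mixed characteristic, Schmidt and Strunk~\cite{SS} proved the exactness of~\eqref{eq:gersten} for finite coefficients and henselian $Y$, when $X$ is smooth over a henselian discrete valuation ring with infinite residue field.
This was extended to more general bases in~\cite{DKY} and to the Zariski topology in~\cite{Lu}.
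The Gersten conjecture for a cohomology theory asks for exactness on all \emph{regular} schemes (see~\cite[\S1]{Lu}).
For $\ell$-adic cohomology, the results over fields settle it for regular schemes of finite type over $\FF_p$, and at the points of characteristic zero of regular schemes of finite type over $\ZZ[1/\ell]$.

\medskip

We show that it is false at the points of mixed characteristic.
The following is our main result (see Corollaries~\ref{cor:quadrics}, \ref{cor:nodes} and~\ref{cor:positions}, below).

\begin{theorem*}
Let $F$ be a number field, $S\subseteq\Spec(\OO_F[1/\ell])$ an open subscheme, $\sigma\in S$ a closed point and $K\neq0$ a lisse $\Ql$-sheaf on $S$.
Consider regular flat $S$-schemes $X$ of finite type, points $x\in X$ over $\sigma$ and $Y=\Spec(\OO_{X,x}^h)$.
\begin{enumerate}
\item For suitable $X$, $x$ and $n$, the kernel of the map $e$ in~\eqref{eq:gersten} is infinite-dimensional.
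\item For $K=\Ql(j)$ with $j\neq1,2$ and $n=3$, this happens whenever $\dim(X)=3$ and $x$ is an ordinary double point of a fibre of odd characteristic.
\item Let $0<s<d$. For suitable $X$ and $x$ with $\dim(Y)=d$, and for all but finitely many $j$, the complex~\eqref{eq:gersten} for $K(j)$ and $n=s+1$ has infinite-dimensional cohomology at the term of codimension $s$.
\end{enumerate}
\end{theorem*}

The simplest case is the quadric $uv=z^2+p$ at the origin of its fibre over $p$.
All three statements follow from one criterion, Theorem~\ref{thm:main}: exactness fails as soon as an algebraic cycle of positive codimension on the geometric generic fibre has a non-zero class on all \'etale neighbourhoods of $x$.
Such cycles exist because regularity is lost after a ramified extension of the base.
We multiply the cycle with a class in the Galois cohomology of its field of definition, and use weights to see that the product survives.

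\medskip

The failure is not confined to number fields.
A different argument applies over the base schemes of~\cite{SS} (see Theorem~\ref{thm:henselian}).

\begin{theorem*}
Let $\oo$ be a henselian discrete valuation ring of mixed characteristic $(0,p)$ with uniformizer $\pi$, and let $\ell\neq p$.
Let $a,b\geq2$ be coprime integers prime to $p$.
Then at the origin of the special fibre of the regular $\oo$-scheme
\[
uv=w^a-z^b-\pi ,
\]
the kernel of $e$ on $H^3(Y,\ZZ_\ell(2))$ contains an element of infinite order, both for the local and for the henselian local scheme $Y$.
\end{theorem*}

With non-constant coefficients, the conjecture even fails on the semistable arithmetic surface $uv=p$ (see Proposition~\ref{prop:semistable}).

\medskip

The closest earlier results concern algebraic $K$-theory.
Feld~\cite{Fe} found a two-dimensional regular local ring of residue characteristic $3$ for which $K_2(-;\ZZ/3)$ violates Gersten injectivity.
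Integral counterexamples in residue characteristic $5$ are given in~\cite{OA1,OA2}.
Feld's class is pushed forward from a horizontal divisor which splits after a ramified base change, and the classes of Section~\ref{sec:noneff} have this shape, too.
The point here is that the failure occurs for \'etale cohomology itself, and at a prime which is invertible on the scheme.
Our arguments use $\ell$-adic coefficients in an essential way, and none of our schemes is smooth over its base.
So we decide neither the conjecture with finite coefficients, nor the $\ell$-adic or $K$-theoretic conjecture for smooth schemes over a discrete valuation ring.

\medskip

Section~\ref{sec:prelim} collects facts on $\ell$-adic cohomology and weights.
In Section~\ref{sec:gersten} we relate the Gersten complex to the coniveau filtration.
Section~\ref{sec:persistent} constructs cycles which survive on all \'etale neighbourhoods of a point.
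The criterion is proved in Section~\ref{sec:noneff} and applied in Section~\ref{sec:global}.
The final Section~\ref{sec:local} treats henselian bases.

\section{Preliminaries}\label{sec:prelim}

Fix a prime $\ell$.
The base $S$ is either a non-empty open subscheme of $\Spec(\OO_F[1/\ell])$ for a number field $F$ (the \emph{global case}), or the spectrum of a henselian discrete valuation ring of mixed characteristic in which $\ell$ is invertible, with quotient field $F$.
We fix a closed point $\sigma\in S$, of residue characteristic $p$, and a uniformizer $\pi$ at $\sigma$.
We freely replace $S$ by a smaller open neighbourhood of $\sigma$.
In particular, $\pi$ is a function on $S$ with divisor $\sigma$.

Let $\bF$ be an algebraic closure of $F$ and $G=\Gal(\bF/F)$.
Choose a valuation ring $\bo$ of $\bF$ dominating $\OO_{S,\sigma}$.
We write $\bk$ for its residue field and $I\subseteq G$ for its inertia group.
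\'Etale and smooth morphisms are assumed to be separated and of finite type.

\subsection{$\ell$-adic cohomology}

Let $K$ be a lisse $\Ql$-sheaf on $S$.
For an $S$-scheme $X$ and a closed subset $Z$, we denote by $H^n_Z(X,K)$ the continuous \'etale cohomology~\cite{Ja1} of a lattice in $K$, tensored with $\QQ$.
For $X$ of finite type over a global $S$ this is the usual $\ell$-adic cohomology.
A non-zero class with coefficients $\Ql(j)$ gives a class of infinite order with coefficients $\ZZ_\ell(j)$, so we work rationally throughout.

\begin{sect}\label{par:purity}
We use two consequences of Gabber's absolute purity theorem~\cite{Fu}.
Let $X$ be regular and of finite type over $S$.
If $Z\subseteq X$ is closed of codimension $\geq s$, then $H^n_Z(X,K)=0$ for $n<2s$.
If $h\colon Z\to X$ is projective of relative dimension $-s$ and $Z$ is regular, then $h^!K\simeq K(-s)[-2s]$.
This yields Gysin maps
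\[
h_*\colon H^{n}(Z,K(-s))\to H^{n+2s}_{h(Z)}(X,K)\to H^{n+2s}(X,K),
\]
which are compatible with \'etale pullback and with passage to $X_F$ and $X_{\bF}$.
\end{sect}

\begin{sect}\label{par:galois}
For a finite-dimensional continuous $\Ql$-representation $V$ of $I$, the group $H^1(I,V)$ is isomorphic to the coinvariants $V_I(-1)$.
If $F$ is a totally imaginary number field with $r_2$ complex places, and $V$ is a lisse $\Ql$-sheaf on a non-empty open $S^\circ\subseteq S$, then Tate's Euler characteristic formula (see~\cite{Ja2}) reads
\[
\sum_{i=0}^2(-1)^i\dim H^i(S^\circ,V)=-r_2\dim V .
\]
In particular, $\dim H^1(S^\circ,V)\geq r_2\dim V$.
\end{sect}

\subsection{Weights}

In this subsection we are in the global case.

\begin{definition}\label{def:admissible}
Let $s\geq1$.
We call $K$ \emph{$s$-admissible} if there are infinitely many closed points of $S$ at which no eigenvalue of the geometric Frobenius on $K$ is a Weil number with weight in $\{-4s,\ldots,-2s\}$.
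\end{definition}

This property is preserved by finite extensions of $F$.
The sheaf $\Ql(j)$ is $s$-admissible unless $s\leq j\leq 2s$.

\begin{lemma}\label{lem:admissible}
Every $K$ is $s$-admissible for some $s$.
For fixed $s$, all but finitely many twists $K(j)$ are $s$-admissible.
\end{lemma}
\begin{proof}
Let $r$ be the rank of $K$.
Suppose $K$ is not $s$-admissible for any of $s=1,3,\ldots,3^r$.
Then at almost every closed point it has an eigenvalue in each of $r+1$ disjoint ranges of weights, which is absurd.
For fixed $s$, a single eigenvalue violates the condition for at most $s+1$ twists.
So the same argument shows that at most $r(s+1)$ twists are not $s$-admissible.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $K$ be $s$-admissible, $U$ a smooth $F$-scheme and $Q$ a $G$-equivariant quotient of $H^{2s}(U_{\bF},\Ql)$.
Then $(Q\otimes K)^G=0$.
\end{lemma}
\begin{proof}
At almost all closed points of $S$, the representation $H^{2s}(U_{\bF},\Ql)$ is unramified and its Frobenius eigenvalues are Weil numbers with weights in $\{2s,\ldots,4s\}$, by~\cite{De}.
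At such a point which also satisfies the condition of Definition~\ref{def:admissible}, the Frobenius does not have the eigenvalue $1$ on $Q\otimes K$.
\end{proof}

\section{The Nisnevich Gersten complex}\label{sec:gersten}

\begin{sect}
From now on, $X$ is a regular separated flat $S$-scheme of finite type, $x\in X$ is a point over $\sigma$ and $Y=\Spec(\OO^h_{X,x})$.
As in~\cite{SS}, the value of a presheaf on $Y$ means its stalk at $x$.
Thus
\[
H^n(Y,K)=\operatorname*{colim}_U H^n(U,K),
\]
where $U$ runs through the Nisnevich neighbourhoods of $x$.
This is the group which occurs in the Bloch--Ogus theorem.
It differs from the continuous cohomology of the scheme $Y$, as the colimit does not commute with the $\ell$-adic limit.
\end{sect}

\begin{sect}
The colimit of the coniveau spectral sequences of the schemes $U$ (see~\cite[\S1]{CTHK}) is a spectral sequence
\[
E_1^{s,n}=\bigoplus_{y\in Y^{(s)}}H^{s+n}_y(Y,K)\Rightarrow H^{s+n}(Y,K).
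\]
We denote its $n$-th row by $\mathcal G^\bullet_x(K,n)$.
Together with the edge map $e$, this is the complex~\eqref{eq:gersten}.
The step $N^sH^n(Y,K)$ of the filtration on the abutment consists of the classes which have support in codimension $\geq s$ on some $U$.
\end{sect}

\begin{lemma}\label{lem:coniveau}
For $s\geq1$, the group $N^sH^{2s+1}(Y,K)$ is contained in the kernel of $e$, and it is a subquotient of $H^s(\mathcal G^\bullet_x(K,s+1))$.
\end{lemma}
\begin{proof}
The kernel of $e$ is $N^1$.
By~\ref{par:purity} we have $N^{s+1}H^{2s+1}(Y,K)=0$.
Hence $N^sH^{2s+1}(Y,K)=E_\infty^{s,s+1}$, which is a subquotient of $E_2^{s,s+1}$.
\end{proof}

\section{Persistent classes}\label{sec:persistent}

\begin{definition}
By an \emph{\'etale neighbourhood} of $x$ we mean an \'etale morphism $U\to X$ whose image contains $x$.
A class in $H^q(X_{\bF},\Ql)$ is \emph{persistent at $x$} if its pullback to $U_{\bF}$ is non-zero for every \'etale neighbourhood $U$ of $x$.
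An algebraic cycle on $X_{\bF}$ is persistent if its class is.
\end{definition}

Note that a finite fibre product of \'etale neighbourhoods of $x$ is again one.
In this section we ignore Tate twists.

\begin{construction}
Let $T$ be smooth over $\bo$.
The ring $\bo$ is strictly henselian with algebraically closed quotient field.
So by smooth base change, the restriction $H^q(T,\ZZ/\ell^\nu)\to H^q(T_{\bF},\ZZ/\ell^\nu)$ is bijective.
Its inverse, followed by restriction to the closed fibre, gives the specialization map
\[
\spe\colon H^q(T_{\bF},\Ql)\to H^q(T_{\bk},\Ql).
\]
It commutes with pullbacks along morphisms of smooth $\bo$-schemes and with the Gysin maps of closed immersions between them.
\end{construction}

\begin{lemma}\label{lem:persistence}
Let $W$ be the reduced closure of $x$.
Let $T$ be smooth over $\bo$ and $\varphi\colon T\to X$ an $S$-morphism with $\varphi(T_{\bk})\subseteq W$.
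Let $\gamma\in H^q(X_{\bF},\Ql)$.
If $\spe(\varphi^*\gamma)$ is non-zero on $T_{\bk}\times_WW^\circ$ for every dense open $W^\circ\subseteq W$, then $\gamma$ is persistent at $x$.
\end{lemma}
\begin{proof}
Let $U$ be an \'etale neighbourhood of $x$ and $T'=T\times_XU$, which is smooth over $\bo$.
The morphism $U\times_XW\to W$ is finite \'etale and surjective over some dense open $W^\circ$.
Hence so is $T'_{\bk}\to T_{\bk}$ over $T_{\bk}\times_WW^\circ$.
Pullback along such a morphism is injective on cohomology with coefficients $\Ql$.
So $\spe(\gamma|_{T'_{\bF}})\neq0$.
As $T'_{\bF}\to X_{\bF}$ factors through $U_{\bF}$, the claim follows.
\end{proof}

If $x$ is closed, the hypothesis just says that $\spe(\varphi^*\gamma)\neq0$.

\begin{sect}\label{par:regular}
Our examples are affine hypersurfaces $f=\lambda\pi$, where $\lambda$ is a unit and $f$ has no terms of degree $\leq1$.
After shrinking $S$, each of them is smooth over $S$ away from the origin $0$ of the fibre over $\sigma$.
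At $0$, the element $f-\lambda\pi$ does not lie in the square of the maximal ideal of the ambient affine space.
So these hypersurfaces are regular.
\end{sect}

\begin{proposition}\label{prop:quadric}
For $s\geq1$, let $Q_s\subseteq\AA^{2s+1}_S$ be the quadric
\[
u_1v_1+\cdots+u_sv_s=z^2+\pi .
\]
One of the two components of $\{u_1=\cdots=u_s=0\}\subseteq Q_{s,\bF}$ is persistent at $0$.
\end{proposition}
\begin{proof}
Choose $\varpi\in\bo$ with $\varpi^2=-\pi$.
The $\bo$-scheme $T$ given by $\sum u_iv_i=t(t-1)$ is smooth, also for $p=2$.
The morphism
\[
\varphi\colon T\to Q_s,\qquad (u,v,t)\mapsto(2\varpi u,\,2\varpi v,\,\varpi(2t-1))
\]
maps $T_{\bk}$ to $0$ and induces an isomorphism $T_{\bF}\cong Q_{s,\bF}$.
The closed subscheme $\Lambda=\{u=0\}$ of $T$ is a disjoint union of two affine spaces.
By Lemma~\ref{lem:persistence} it suffices to show that one of them has a non-zero class on $T_{\bk}$.
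The map $u\colon T\setminus\Lambda\to\AA^s\setminus0$ is a Zariski-locally trivial bundle of affine spaces.
So in the exact sequence
\[
H^{2s-1}((T\setminus\Lambda)_{\bk},\Ql)\to H^{2s}_{\Lambda}(T_{\bk},\Ql)\to H^{2s}(T_{\bk},\Ql)
\]
the first term has dimension one and the second has dimension two.
\end{proof}

To get persistent cycles of codimension $s$ on a local ring of dimension only $s+1$, we use the diagonal of a Fermat hypersurface.
The next proof uses the well-known fact that coniveau forces congruences for the number of points, as in Katz's \cite[XXI]{SGA7} and in~\cite{Es}.

\begin{lemma}\label{lem:fermat}
Let $s\geq1$.
There are integers $m\geq2$ and $\lambda$, both prime to $p$, with the following property.
Let $M$ be the hypersurface $v_0^m+\cdots+v_s^m=\lambda$ in $\AA^{s+1}$ over $\bar\FF_p$.
Then the class of the diagonal is non-zero on $M\times M^\circ$ for every dense open $M^\circ\subseteq M$.
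\end{lemma}
\begin{proof}
Write $(1-t)^{s+1}=\sum_{i=0}^{p-1}c_it^i$ in $\ZZ[t]/(t^p-1)$.
Evaluation at a primitive $p$-th root of unity shows that the $c_i$ are not all equal.
Choose $0<\lambda<p$ with $c_\lambda\neq c_0$ and a power $q\geq3$ of $p$ with $q>|c_0-c_\lambda|$.
Set $m=q-1$.

Let $P\subseteq\PP^{s+1}$ be the smooth hypersurface $\sum v_i^m=\lambda v_{s+1}^m$ over $\FF_q$.
The $m$-th power of every element of $\FF_q^\times$ is $1$.
So the number of $(v_0,\ldots,v_s)\in\FF_q^{s+1}$ whose $m$-th powers add up to $i\in\FF_p$ is the coefficient of $t^i$ in $(1+(q-1)t)^{s+1}$, which is congruent to $c_i$ modulo $q$.
Therefore the affine cone over $P$ has $c_0-c_\lambda$ points modulo $q$, and
\[
\#P(\FF_q)\equiv1-(c_0-c_\lambda)\not\equiv1\pmod q .
\]
Set $H=H^s(P_{\bar\FF_p},\Ql)$.
By the trace formula, some Frobenius eigenvalue on the primitive part $H_{\rm prim}\subseteq H$ is not divisible by $q$ as an algebraic integer.

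After shrinking, we may assume that $M^\circ$ is defined over $\FF_q$.
Let $B$ and $B^\circ$ be the kernels of the restriction maps from $H$ to $H^s(M,\Ql)$ and to $H^s(M^\circ,\Ql)$.
The classes in $B^\circ$ are supported on a divisor.
By Deligne's integrality theorem (\cite[XXI, \S5]{SGA7}, see also the appendix to~\cite{Es}), all Frobenius eigenvalues on $B^\circ$ are divisible by $q$.
Thus $H_{\rm prim}\not\subseteq B^\circ$.
On the other hand, $B$ is the Gysin image of $H^{s-2}$ of the smooth hyperplane section at infinity.
By the weak Lefschetz theorem, it is zero or spanned by a power of the hyperplane class.
Thus $H_{\rm prim}\subseteq B^\perp$, and so $B^\perp\not\subseteq B^\circ$.

The K\"unneth component of the diagonal of $P$ in $H\otimes H$ is the tensor dual to the Poincar\'e pairing.
Its image in
\[
H/B\otimes H/B^\circ\subseteq H^s(M,\Ql)\otimes H^s(M^\circ,\Ql)
\]
corresponds, up to sign, to the natural map $B^\perp\to H/B^\circ$.
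We have just seen that this map is non-zero.
\end{proof}

\begin{proposition}\label{prop:fermat}
Let $S$ be global and $0<s<d$.
There are $X$ and $x$ with $\dim(\OO_{X,x})=d$ and a cycle of codimension $s$ on $X_{\bF}$ which is persistent at $x$.
\end{proposition}
\begin{proof}
If a cycle on $X_{\bF}$ is persistent at $x$, then its pullback to $X\times\AA^1$ is persistent at $(x,0)$, as one sees by restricting to the zero section.
So we may assume $d=s+1$.

With $m$ and $\lambda$ as in Lemma~\ref{lem:fermat}, consider the $S$-schemes
\[
X_1=\{u_0^m+\cdots+u_s^m=\lambda\pi\},\qquad\mathcal M=\{v_0^m+\cdots+v_s^m=\lambda\}.
\]
After shrinking $S$, the scheme $\mathcal M$ is smooth and $X=X_1\times_S\mathcal M$ is regular.
Let $x$ be the generic point of $W=\{0\}\times\mathcal M_\sigma$.
Then $\dim(\OO_{X,x})=\dim(\OO_{X_1,0})=s+1$.

Choose $\varpi\in\bo$ with $\varpi^m=\pi$.
Set $T=(\mathcal M\times_S\mathcal M)_{\bo}$ and $\varphi(v',v)=(\varpi v',v)$.
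Then $\varphi$ maps $T_{\bk}=M\times M$ to $W$ by the second projection.
It induces an isomorphism $T_{\bF}\cong X_{\bF}$, under which the diagonal corresponds to the cycle $\{u=\varpi v\}$.
This cycle is persistent by Lemmas~\ref{lem:persistence} and~\ref{lem:fermat}.
\end{proof}

\section{Non-effaceability}\label{sec:noneff}

\begin{sect}\label{par:situation}
In this section $S$ is global, $s\geq1$ and $K\neq0$ is $s$-admissible.
We assume that $X_{\bF}$ carries a cycle of codimension $s$ which is persistent at $x$.
Our aim is to turn it into classes on $X$ itself.
\end{sect}

\begin{construction}\label{con:classes}
Take the closure in $X$ of the image of the support of the cycle.
Applying de Jong's theorem~\cite[Theorem~8.2]{dJ} to its components, we get a projective morphism $h\colon Z\to X$ of relative dimension $-s$, with $Z$ regular and flat over $S$ and with $h(Z)$ of codimension $s$.
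The class of the cycle lies in the image of
\[
h_*\colon A:=H^0(Z_{\bF},\Ql)\to H^{2s}(X_{\bF},\Ql(s)).
\]
The elements of $A$ whose image is not persistent form a $G$-stable subspace $A_0\neq A$.
As $G$ acts on $A$ through a finite quotient, $A_0$ has a $G$-stable complement $A_1\neq0$.
By construction,
\begin{equation}\label{eq:injective}
A_1(-s)\to H^{2s}(U_{\bF},\Ql)\quad\text{is injective}
\end{equation}
for every \'etale neighbourhood $U$ of $x$.

Let $L$ be the integral closure of $F$ in $\Gamma(Z_F,\OO)$, a finite product of number fields, and let $S_L$ be the normalization of $S$ in $L$.
Since $Z$ is normal, it is an $S_L$-scheme, and $A$ is the permutation representation attached to $L$.
We shrink $S$ so that $S_L$ is \'etale over $S^\circ=S\setminus\sigma$.
By Shapiro's lemma,
\[
H^1(S_L,K(-s))\subseteq H^1(S^\circ,A\otimes K(-s))\subseteq H^1(G,A\otimes K(-s)).
\]
The left-hand group consists of the classes in the middle one which vanish on $I$.
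Let
\[
\Theta=\ker\bigl(H^1(S^\circ,A_1\otimes K(-s))\to H^1(I,A_1\otimes K(-s))\bigr),
\]
a subspace of $H^1(S_L,K(-s))$.
Pullback to $Z$, followed by the Gysin map, defines
\[
\theta\colon\Theta\to H^1(Z,K(-s))\xrightarrow{h_*}H^{2s+1}(X,K).
\]
All classes in the image of $\theta$ have support in codimension $s$.
\end{construction}

\begin{proposition}\label{prop:injective}
For every \'etale neighbourhood $U$ of $x$, the composition of $\theta$ with the restriction to $H^{2s+1}(U,K)$ is injective.
\end{proposition}
\begin{proof}
Set $H=H^{2s}(U_{\bF},\Ql)$ and $Z'=Z\times_XU$.
The Gysin map induces a morphism between the Hochschild--Serre spectral sequences~\cite[\S3]{Ja1}
\begin{align*}
H^i(G,H^q(Z'_{\bF},\Ql)\otimes K(-s))&\Rightarrow H^{i+q}(Z'_F,K(-s)),\\
H^i(G,H^{q+2s}(U_{\bF},\Ql)\otimes K)&\Rightarrow H^{i+q+2s}(U_F,K).
\end{align*}
A class $\beta\in\Theta$ comes from $\Spec(L)$, so it vanishes on $Z'_{\bF}$.
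Hence $\theta(\beta)|_{U_F}$ lies in the first step of the filtration.
Its image in $E_\infty^{1,2s}\subseteq H^1(G,H\otimes K)$ is the image of $\beta$ under
\[
H^1(G,A_1(-s)\otimes K)\to H^1(G,H\otimes K).
\]
By~\eqref{eq:injective}, the kernel of this map is a quotient of $((H/A_1(-s))\otimes K)^G$.
This group vanishes by Lemma~\ref{lem:weights}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be global, $s\geq1$ and $K\neq0$ an $s$-admissible lisse $\Ql$-sheaf on $S$.
Suppose that some cycle of codimension $s$ on $X_{\bF}$ is persistent at $x$.
Then the kernel of
\[
e\colon H^{2s+1}(Y,K)\to\mathcal G^0_x(K,2s+1)
\]
and the group $H^s(\mathcal G_x^\bullet(K,s+1))$ are infinite-dimensional.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:coniveau} it suffices to show that $N^sH^{2s+1}(Y,K)$ is infinite-dimensional.
By Proposition~\ref{prop:injective} this group contains $\Theta$.
If $F$ is totally imaginary with $r_2$ complex places, then~\ref{par:galois} gives
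\[
\dim\Theta\geq(r_2-1)\dim(A_1\otimes K)\geq r_2-1 .
\]

It remains to see that we can make $F$ totally imaginary of arbitrarily large degree without changing $Y$.
Let $F'$ be the compositum of $F$ with finitely many imaginary quadratic fields in which $p$ splits.
It is the function field of a Nisnevich neighbourhood $(S',\sigma')$ of $\sigma$.
Then $X'=X\times_SS'$, with the point $x'$ over $x$ and $\sigma'$, is a Nisnevich neighbourhood of $x$.
The sheaf $K$ remains $s$-admissible on $S'$.

We have $X'\times_S\bF=\coprod_\iota X'\times_{S',\iota}\bF$, where $\iota$ runs through the $F$-embeddings $F'\to\bF$.
Suppose that, for each $\iota$, the class of our cycle on the $\iota$-th summand vanishes on some \'etale neighbourhood $U_\iota$ of $x'$.
The fibre product $U$ of the $U_\iota$ over $X'$ is an \'etale neighbourhood of $x$, and the class vanishes on $U\times_S\bF$.
This contradicts persistence.
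So for some $\iota$, the hypothesis of the theorem holds for $(X',x')$ over $S'$.
\end{proof}

\begin{remark}
The classes constructed in this proof live on $X'$ and survive on all \'etale neighbourhoods of $x'$.
So the Zariski Gersten complex of $X'$ at $x'$ is not exact either.
\end{remark}

\section{Counterexamples over number rings}\label{sec:global}

In this section $S$ is global and $K\neq 0$.
Combining Theorem~\ref{thm:main} with Lemma~\ref{lem:admissible} and with Propositions~\ref{prop:quadric} and~\ref{prop:fermat}, we get:

\begin{corollary}\label{cor:quadrics}
If $K$ is $s$-admissible, then the kernel of $e$ on $H^{2s+1}(Y,K)$ is infinite-dimensional at the point $0$ of $Q_s$.
For every $K$ there is such an $s$.
\end{corollary}

\begin{corollary}\label{cor:positions}
Let $0<s<d$.
There are $X$ and $x$ with $\dim(Y)=d$ such that $H^s(\mathcal G^\bullet_x(K(j),s+1))$ is infinite-dimensional for all but finitely many $j$.
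In particular, Gersten injectivity for $H^3(-,\Ql(j))$ with $j\neq1,2$ fails on a two-dimensional regular local ring.
\end{corollary}

\begin{corollary}\label{cor:nodes}
Let $p$ be odd and let $X$ have relative dimension $2s\geq2$ over $S$.
Suppose that $x$ is an ordinary double point of $X_\sigma$.
Then the conclusion of Theorem~\ref{thm:main} holds at $x$ for every $s$-admissible $K$.
\end{corollary}
\begin{proof}
By~\cite[XV, 1.3.2]{SGA7}, the strict henselization of $X$ at $x$ is that of a hypersurface $f=c$ at the origin.
Here $f$ is a non-degenerate quadratic form over $\OO^{sh}_{S,\sigma}$ and $c$ lies in the maximal ideal.
Since $X$ is regular, $c$ is a uniformizer.
Over $\OO^{sh}_{S,\sigma}$, all non-degenerate forms of a given rank are isomorphic.
So $(X,x)$ and $(Q_s,0)$ have a common pointed \'etale neighbourhood $(V,x')$ over $S$.
By Proposition~\ref{prop:quadric}, there is a cycle $\Gamma$ of codimension $s$ on $V_{\bF}$ which is persistent at $x'$.

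The field $k(x')$ is finite.
After shrinking $S$, choose a finite \'etale $S'\to S$ with a point over $\sigma$ whose residue field contains $k(x')$.
Then $Y\times_SS'$ is a finite disjoint union of henselian local schemes, and one of them admits an $X$-morphism to $V$ which maps its closed point to $x'$.
By a limit argument, we may replace $(V,x')$ by a smaller pointed \'etale neighbourhood and assume that $V$ is open and closed in $U\times_SS'$.
Here $U$ is a Nisnevich neighbourhood of $x$, and $x'$ lies over its base point.

Now $V_{\bF}$ is open and closed in a disjoint union of copies of $U_{\bF}$, so $\Gamma$ is a tuple of cycles on $U_{\bF}$.
If all their classes vanished on an \'etale neighbourhood $U'\to U$ of the base point, the class of $\Gamma$ would vanish on the \'etale neighbourhood $V\times_UU'$ of $x'$.
So one of them is persistent, and Theorem~\ref{thm:main} applies to $U$.
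\end{proof}

\begin{remark}
The simplest classes are explicit and of motivic origin.
Take $F=\QQ$, the quadric $Q_1=\{uv=z^2+p\}$ and its regular divisor $Z=\{u=0\}$.
Then $L=\QQ(\sqrt{-p})$.
As $Z$ is principal, $A_0$ is the trivial character and $A_1$ the quadratic character of $L$.
By Borel~\cite{Bo}, the group $K_3(\OO_L)\otimes\QQ$ is a line on which conjugation acts by $-1$.
By Soul\'e~\cite{So}, it injects into $H^1(S_L,\Ql(2))$.
It therefore gives a non-zero $\beta\in\Theta$ for $K=\Ql(3)$.
So Proposition~\ref{prop:injective} shows that injectivity fails already for the localization of $\ZZ[u,v,z]/(uv-z^2-p)$ at $(u,v,z)$, for every $p$ and every $\ell\neq p$.
\end{remark}

With non-constant coefficients, no persistent cycle is needed.
It is enough that the coefficients have a section over $\sigma$ which does not lift.

\begin{proposition}\label{prop:semistable}
Let $E$ be an elliptic curve over $S$ such that $E_{\bF}$ has no complex multiplication.
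Let $K$ be the sheaf of endomorphisms of trace zero of its rational Tate module.
Then $e$ is not injective on $H^2(Y,K(1))$ at the point $0$ of the semistable scheme $X=\{uv=\pi\}$.
\end{proposition}
\begin{proof}
The centralizer of a $2\times2$ matrix has dimension at least two.
Applying this to the Frobenius at $\sigma$, we find $0\neq c\in H^0(\sigma,K)$.
Let $i\colon D=\{u=0\}\cong\AA^1_\sigma\to X$ be the inclusion.
The class $i_*c\in H^2(X,K(1))$ is supported on $D$.
Suppose it vanishes on an \'etale neighbourhood $U$ of $0$.
Then $c$ is the residue of a class $\xi\in H^1(U\setminus D_U,K(1))$.

We claim that $\xi$ vanishes on $U_{\bF}$.
Since $U_F$ is a smooth curve, $H^1(U_{\bF},\Ql(1))$ is an extension of a representation of $G$ with finite image by one of weight $-1$.
The representation $K$ has weight $0$, and it is irreducible with infinite image by Serre's theorem~\cite{Se}.
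So $H^1(U_{\bF},\Ql(1))\otimes K$ has no $G$-invariants, which proves the claim.

Over $S^h=\Spec(\OO^h_{S,\sigma})$, the element $c$ extends to a section of $K$.
Write $(u)$ for the Kummer class of $u$, normalized to have residue $1$ along $D$.
Then $\xi-c\cup(u)$ has no residue, so it extends to a class $\eta$ on $U\times_SS^h$.
By the claim, $\eta=-c\cup(u)$ on $U_{\bF}$.

Choose $\varpi\in\bo$ with $\varpi^2=\pi$, and map $T=\mathbb G_{m,\bo}$ to $X$ by $t\mapsto(\varpi t,\varpi/t)$.
Set $T'=T\times_XU$.
Then $T'_{\bk}$ is a non-empty disjoint union of copies of $\mathbb G_{m,\bk}$, each of which maps to $U\times_SS^h$ through $\Spec(\bk)$.
Therefore $\spe(\eta|_{T'_{\bF}})=\eta|_{T'_{\bk}}=0$.
But $(u)=(t)$ on $T'_{\bF}$, and $\spe(c\cup(t))=c\cup(t)\neq0$.
This is a contradiction.
\end{proof}

\section{A counterexample over henselian discrete valuation rings}\label{sec:local}

\begin{sect}\label{par:local}
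Now let $S=\Spec(\oo)$ for a henselian discrete valuation ring $\oo$ of mixed characteristic.
The Galois cohomology classes of Section~\ref{sec:noneff} are no longer available.
Instead, we tie a class on $X$ to persistent classes by a non-split extension.

Fix coprime integers $a,b\geq2$ prime to $p$, and consider the regular $S$-schemes
\[
C=\{w^a=z^b+\pi\},\qquad X=\{uv=w^a-z^b-\pi\}.
\]
The divisor $\{u=0\}$ of $X$ is $C\times\AA^1$.
The special fibre of $C$ is integral.
The generic fibre is the complement of one rational point $\infty$ in a smooth projective curve of genus $(a-1)(b-1)/2>0$.
Let $J$ be the Jacobian of this curve.
Its rational Tate module is $V_\ell J=H^1(C_{\bF},\Ql(1))$.
\end{sect}

\begin{lemma}\label{lem:cusp}
We have $(V_\ell J)^I=0$ and $H^1(I,V_\ell J)=0$.
For $0\neq\gamma\in V_\ell J$, the Gysin image of $\gamma$ along $C_{\bF}\times\AA^1\to X_{\bF}$ is persistent at $0$.
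\end{lemma}
\begin{proof}
Choose $\varpi\in\bo$ with $\varpi^{ab}=\pi$.
The curve $C_1=\{w^a=z^b+1\}$ is the complement of a section in a smooth projective curve over $\ZZ[1/ab]$.
So $I$ acts trivially on $H^1(C_{1,\bF},\Ql)$, and $\spe$ is bijective on this group.
The map $(z,w)\mapsto(\varpi^az,\varpi^bw)$ identifies $C_{1,\bF}$ with $C_{\bF}$.
Under this identification, $I$ acts on $V_\ell J$ through a surjection onto the group $\mu_b\times\mu_a$ of automorphisms of $C_{1,\bF}$.
The quotient of $C_{1,\bF}$ by this group is the affine line.
Hence $V_\ell J$ has neither invariants nor coinvariants, and the first claim follows from~\ref{par:galois}.

Let $T$ be the smooth $\bo$-scheme $\{uv=w^a-z^b-1\}$ and
\[
\varphi\colon T\to X,\qquad(u,v,z,w)\mapsto(\varpi u,\,\varpi^{ab-1}v,\,\varpi^az,\,\varpi^bw).
\]
Then $\varphi(T_{\bk})=0$ and $T_{\bF}\cong X_{\bF}$.
The class in question specializes to the Gysin image of $\spe(\gamma)\neq0$ along $C_{1,\bk}\times\AA^1\to T_{\bk}$.
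The complement of this divisor is $\Gm\times\AA^2$, whose $H^2$ vanishes.
So the Gysin map is injective on $H^1$, and Lemma~\ref{lem:persistence} applies.
\end{proof}

\begin{lemma}\label{lem:point}
There is a section $P\in C(\oo)$ which avoids $0$ and such that $P-\infty$ has infinite order in $J(F)$.
\end{lemma}
\begin{proof}
By Hensel's lemma, every $z\in1+\pi\oo$ gives a section $P_z$ through the smooth point $(1,1)$ of $C_\sigma$.
It depends continuously on $z$.
By the logarithm of the formal group, the points of $J$ over the completion of $F$ have a torsion-free open subgroup.
For $z\neq z'$ close enough, $P_z-P_{z'}$ is a non-zero element of this subgroup.
So one of $P_z$ and $P_{z'}$ has the required property.
\end{proof}

\begin{construction}
Fix such a $P$.
Set $C^\circ=C\setminus P(S)$ and $V=H^1(C^\circ_{\bF},\Ql(1))$.
The residue at $P$ gives an exact sequence
\begin{equation}\label{eq:extension}
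0\to V_\ell J\to V\to\Ql\to0 .
\end{equation}
Over any field of definition of $C_F$ and $P$, its extension class is the Kummer class of $P-\infty$, up to sign.
By Lemma~\ref{lem:cusp}, the $G$-equivariant map $V^I\to\Ql$ is bijective.
So there is a non-zero $G$-invariant class $\bar c\in V$.

As $C^\circ_F$ has a rational point, the Hochschild--Serre spectral sequence shows that $\bar c$ lifts to $H^1(C^\circ_F,\Ql(1))$.
Since $C^\circ_\sigma$ is integral, purity gives an exact sequence
\[
H^1(C^\circ,\Ql(1))\to H^1(C^\circ_F,\Ql(1))\to H^2_{C^\circ_\sigma}(C^\circ,\Ql(1))=\Ql .
\]
The Kummer class of $\pi$ has non-zero residue and vanishes over $\bF$.
Subtracting a multiple of it from the lift, we obtain $c\in H^1(C^\circ,\Ql(1))$ with image $\bar c$.

Let $X^\circ$ be the complement in $X$ of the closed subset $P(S)\times\AA^1$ of the divisor $\{u=0\}$.
It is an open neighbourhood of $0$.
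We define
\[
\alpha\in H^3(X^\circ,\Ql(2))
\]
as the Gysin image of $c$ along the closed immersion $C^\circ\times\AA^1\to X^\circ$.
\end{construction}

\begin{theorem}\label{thm:henselian}
The class $\alpha$ vanishes on $\{u\neq0\}$ and is non-zero on every \'etale neighbourhood of $0$ in $X^\circ$.
In particular, Gersten injectivity for $H^3(-,\ZZ_\ell(2))$ and $H^3(-,\Ql(2))$ fails at the point $0$ of $X$, for the Zariski and for the Nisnevich topology.
\end{theorem}
\begin{proof}
The first assertion is clear.
Let $U\to X^\circ$ be an \'etale neighbourhood of $0$, and let
\[
g\colon V\to H^3(U_{\bF},\Ql(2))
\]
be the Gysin map followed by restriction.
As $\alpha|_{U_{\bF}}=g(\bar c)$, it suffices to show that $g$ is injective.

By Lemma~\ref{lem:cusp} we have $\ker(g)\cap V_\ell J=0$.
Choose a finitely generated subfield $F_0\subseteq F$ which contains $\pi$ and over which $P$ and $U_F\to X^\circ_F$ are defined.
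\'Etale cohomology is invariant under extensions of algebraically closed fields.
So $\Gal(\bF_0/F_0)$ acts on the source and on the target of $g$, and $g$ is equivariant.
If $\ker(g)\neq0$, it therefore splits~\eqref{eq:extension} over $F_0$.
Then the Kummer class of $P-\infty$ in $H^1(F_0,V_\ell J)$ vanishes.
But $J(F_0)$ is finitely generated by the theorem of Mordell--Weil and N\'eron~\cite{LN}, so $J(F_0)\otimes\Ql$ injects into $H^1(F_0,V_\ell J)$.
Hence $P-\infty$ is torsion, contrary to the choice of $P$.
\end{proof}

\end{document}
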